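\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\UDG}[1]{U\!DG(#1)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{claim*}{Claim}

\title{Plane Hop Spanners for Unit Disk Graphs\\ \Large Stretch Four Plus a Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The unit disk graph of a planar point set joins every two points that are at most one unit apart. Biniaz (2019) proved that this graph has a plane spanning subgraph in which points that were $d$ hops apart are at most $341d$ hops apart.

We show that almost all of this loss can be confined to an additive constant. We construct, in polynomial time, a plane spanning subgraph in which such points are at most $\min\{340d,\;3.98d+\beta\}$ hops apart, where $\beta$ is an absolute constant. We also prove that $3d+\beta$ cannot be achieved for any constant $\beta$. Thus four is the smallest integer stretch that plane subgraphs can guarantee up to an additive constant. As a by-product, unit disk graphs have weighted planar emulators with distortion $(1+\eps)d+O_\eps(1)$.
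\end{abstract}

\section{Introduction}
Unit disk graphs model wireless networks whose devices have equal range. In such a network the cost of a route is often its number of hops, and many routing protocols need a subnetwork without crossings. We study how many extra hops the removal of crossings must cost.

Let $P$ be a finite set of points in the plane. Its {\em unit disk graph} $G=\UDG{P}$ has a straight-line edge $pq$ whenever $|pq|\leqslant 1$. A subgraph $H$ of $G$ is {\em plane} if no two of its edges cross. The {\em hop distance} $h_H(u,v)$ is the least number of edges on a path from $u$ to $v$ in $H$. A spanning subgraph $H$ is an {\em $(\alpha,\beta)$-hop spanner} if
\[
h_H(u,v)\leqslant \alpha\, h_G(u,v)+\beta\qquad\text{for all }u,v\in P.
\]
A $(t,0)$-hop spanner is called a {\em $t$-hop spanner}, and the least such $t$ is the {\em hop stretch factor} of $H$. This factor is determined by the worst single edge of $G$, whereas $\alpha$ measures the overhead on long routes.

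\subsection{Related Work}
Catusse, Chepoi, and Vax\`es \cite{CCV} constructed the first plane hop spanner, with hop stretch factor at most $449$. Biniaz \cite{Biniaz} lowered the bound to $341$. He selects a sparse subset of $P$, keeps the short edges of its Delaunay triangulation, and attaches each other point to its closest visible vertex. We know of no smaller published multiplicative factor, even when an additive constant is allowed. Dumitrescu, Ghosh, and T\'oth \cite{DGT} showed that a single edge may need four hops. Their example consists of points on a circle and does not bound $\alpha$.

Mixed stretch goes back to the near-additive spanners of Elkin and Peleg \cite{EP}; see also Thorup and Zwick \cite{TZ}. These spanners are not planar. Chang, Conroy, Tan, and Zheng \cite{CCTZ} proved that every $n$-vertex string graph has a {\em planar emulator} (an edge-weighted planar graph, which need not be a subgraph) that turns each distance $d$ into a value between $d$ and $(1+\eps)d+O(\eps^{-4}\log^{17}n)$. They asked whether the additive term can be made independent of $n$.

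\subsection{Our Contribution}
We construct one plane subgraph that is both a $340$-hop spanner and a $(3.98,\beta)$-hop spanner, for an absolute constant $\beta$ (Theorem~\ref{main-thr}). The second bound is the main gain. The first shows that it comes at no cost to the guarantee of \cite{Biniaz} for nearby points. We also show that $\alpha>3$ is necessary, whatever $\beta$ is (Theorem~\ref{lower-thr}). The same construction answers the question of Chang et al.\ for unit disk graphs (Corollary~\ref{emulator-cor}).

We keep the outline of Biniaz's algorithm and add two ingredients. The first is a family of shortest paths, called {\em lanes}, that stay apart from each other and yet carry almost all of every long route. The second is a way to force the lanes into the triangulation. It inserts, on average along a long lane, fewer than three extra vertices per edge.

\section{Preliminaries and Some Geometric Results}
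As in \cite{Biniaz}, the set $P$ is in {\em general position}: it has no three collinear and no four cocircular points. We write $h$ for $h_G$, and we call two points of $P$ {\em adjacent} if their distance is at most $1$. Disks are closed, and $D(p,q)$ is the disk with diameter $pq$. A point $p$ {\em sees} a vertex $q$ of a plane graph if $pq$ crosses no edge of that graph. We often use the following consequence of Pythagoras' theorem.
\begin{itemize}
\item[$(*)$] A point within distance $r$ of a segment of length $\ell$ is within distance $\sqrt{r^2+\ell^2/4}$ of one of its endpoints.
\end{itemize}

Fix a grid of regular hexagons of side $1/2$, called {\em cells}, such that every point of $P$ is interior to a cell. Any two points in one cell are adjacent.

\begin{theorem}[Biniaz {\cite[Theorem 2]{Biniaz}}]\label{attach-thr}
Let $K$ be a plane geometric graph and $Q$ a point set disjoint from $K$. If each point of $Q$ is joined to a closest vertex of $K$ that it sees, then the resulting graph is plane.
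\end{theorem}

The next lemma isolates the rotating-ray argument of \cite{Biniaz}.

\begin{lemma}\label{see-lemma}
Let $K$ be a plane subgraph of $G$, and let $p\in P$ not be a vertex of $K$. Suppose that the segment from $p$ to another point of $P$ first crosses $K$ at a point $o$ of an edge $cd$. Then $p$ sees a vertex of $K$ within distance $\max\{|po|,|pc|\}$. In particular, it sees one within distance $\sqrt{|po|^2+1/4}$.
\end{lemma}
\begin{proof}
Among the vertices of $K$ in the triangle $poc$, let $v$ minimize the angle $\angle opv$. An edge that crosses $pv$ enters the part of the triangle between $po$ and the ray from $p$ through $v$. It can neither end there nor leave through $po$ or $oc$. Hence $p$ sees $v$. For the last statement, take $c$ to be the endpoint nearer to $p$ and use $(*)$.
\end{proof}

Let $F$ be a plane graph whose vertices belong to a set $V\subseteq P$. A {\em constrained Delaunay triangulation} of $(V,F)$ is a triangulation of $V$ that contains $F$ and in which every other edge is locally Delaunay. It exists and can be computed in polynomial time \cite{LL}. We need the constrained form of \cite[Theorem 1]{Biniaz}. Statements of this kind are known \cite{BDR}, and we include a short proof.

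\begin{lemma}\label{cdt-lemma}
Let $x,y\in V$ be such that $xy$ crosses no edge of $F$. Every disk $D$ that contains $x$ and $y$ contains a path from $x$ to $y$ in the constrained Delaunay triangulation of $(V,F)$.
\end{lemma}
\begin{proof}
Let $D$ have center $m$ and radius $r$. Interpolate the function $p\mapsto |pm|^2-r^2$ linearly on each triangle. The result is convex across every locally Delaunay edge. It is therefore convex along $xy$, and hence nonpositive on $xy$. So every edge crossed by $xy$ has an endpoint in $D$. List $x$, then one such endpoint for each crossed edge in order, and then $y$. Consecutive points in this list are vertices of a common triangle.
\end{proof}

For $|cd|\leqslant 1$, the {\em lens} $L(c,d)$ is the intersection of all disks of radius at most $1$ that contain $c$ and $d$. It is bounded by two unit-radius arcs, each of angle at most $60^\circ$. Thus it lies within distance $1-\sqrt3/2<0.134$ of $cd$, and as seen from either endpoint it lies within $30^\circ$ of the segment $cd$. If $c',d'\in L(c,d)$, then $L(c',d')\subseteq L(c,d)$.

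\begin{lemma}\label{lens-lemma}
Let $|cd|\leqslant 1$, $|xc|>1$, and $|xd|>1$.
\begin{enumerate}
\item If $|xy|\leqslant 1$ and $xy$ crosses $cd$, then $y\in L(c,d)$.
\item Every point of $L(c,d)$ is strictly closer to $c$ than to $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
In statement 1, the unit disk about $x$ meets the line through $c$ and $d$ in a subsegment $c'd'$ of $cd$. The point $y$ lies in the smaller cap cut off by $c'd'$, and this cap is half of $L(c',d')\subseteq L(c,d)$.

In statement 2, both $c$ and $d$ lie strictly on one side of the bisector of $cx$, and $c$ is more than $1/2$ away from it. Suppose that the lens reaches the bisector. Then its extreme point in the direction from $c$ to $x$ is interior to one of its arcs. In this direction $c$ lies at most $1-\cos 60^\circ=1/2$ behind the extreme point, a contradiction.
\end{proof}

The following packing bound is the source of the factor $3.98$.

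\begin{lemma}\label{packing-lemma}
Let $x_0,\dots,x_n$ be a path in $G$. Let $B$ be a set of points with pairwise distances greater than $1$. Suppose that the distance from each point of $B$ to the nearest $x_i$ lies in $(1,1.24]$. Then $|B|\leqslant 2.976n+7.8$.
\end{lemma}
\begin{proof}
Choose $t\in[0.8856,0.8862]$ so that, among the circles of radius $t$ about the points $x_i$, no two are tangent and no three are concurrent. Put $\delta=t/1.24$. Then $\arcsin\frac1{2t}\leqslant 0.6$ and $2\pi(1-t)\geqslant\delta$. Let $U$ be the union of the disks bounded by these circles. This set is connected.

Add the disks in the order of the path. When a disk $D$ is added to the current union $A$, the perimeter grows by $2\pi t-\operatorname{per}(A\cap D)$. The set $A\cap D$ contains the intersection of $D$ with the previous disk, which is convex and has perimeter at least $4t\arccos\frac1{2t}$. So the perimeter of $A\cap D$ is at least as large, and
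\[
\operatorname{per}(U)\leqslant 2\pi t+4tn\arcsin\tfrac1{2t}\leqslant t(2\pi+2.4n).
\]

For $b\in B$ write $b=x+\rho e$, where $x$ is a nearest vertex of the path and $e$ is a unit vector. The point $p=x+te$ lies on the boundary of the component of $\mathbb R^2\setminus U$ that contains $b$. Consider a second point $b'=x'+\rho'e'$ of $B$, with corresponding point $p'$, and put $g=b'-b$. The inequalities $|bx'|\geqslant\rho$ and $|b'x|\geqslant\rho'$ say that
\[
2\rho'\,g\cdot e'\leqslant |g|^2+\rho'^2-\rho^2
\qquad\text{and}\qquad
-2\rho\, g\cdot e\leqslant |g|^2+\rho^2-\rho'^2 .
\]
Since $p'-p=g-(\rho'-t)e'+(\rho-t)e$, they give
\[
g\cdot(p'-p)\geqslant \frac t2\Bigl(\frac1\rho+\frac1{\rho'}\Bigr)\bigl(|g|^2-(\rho-\rho')^2\bigr).
\]
We may assume that $\eta=\rho-\rho'\in[0,0.24]$. As $|g|>1$, we obtain
\[
|pp'|\geqslant \frac t\rho\Bigl(1+\frac{\eta}{2\rho}\Bigr)(1-\eta^2)\geqslant\delta(1+0.4\eta)(1-\eta^2)\geqslant\delta .
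\]

Each point $p$ lies on a simple closed curve of $\partial U$. This curve surrounds either $U$ or the disk of radius $1-t$ about $b$, so its length is at least $\delta$. The arcs of length $\delta$ centered at the points $p$ do not overlap. Hence $|B|\leqslant\operatorname{per}(U)/\delta\leqslant 1.24(2\pi+2.4n)$.
\end{proof}

We now construct the lanes. Nets at several scales are borrowed from near-additive spanners \cite{EP,TZ}, and finding a scale of slow growth by pigeonholing is standard. Shortest paths also form the skeleton of the emulators in \cite{CCTZ}. What we need in addition is that the paths keep away from each other.

\begin{theorem}\label{lane-thr}
For every $\eps\in(0,1)$ there is a constant $\beta_\eps=\eps^{-O(1)}\cdot O(1)$ with the following property. In any unit disk graph one can find, in polynomial time, a family of shortest paths, called lanes, such that:
\begin{enumerate}
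\item Distinct lanes are more than $11$ hops apart.
\item Any two points at hop distance $d<\infty$ are joined by a walk with at most $(1+\eps)d$ edges, of which at most $\eps d+\beta_\eps$ are not lane edges.
\end{enumerate}
\end{theorem}
\begin{proof}
In this proof, distances and balls refer to $h$. Let $q$ be the least even integer that is at least $\max\{1000,131/\eps\}$, and put $r_i=q^{30+3i}$. Pick one representative point in every nonempty cell, and let $\mu(v,r)$ count the representatives within distance $r$ of $v$. Comparing areas gives $1\leqslant\mu(v,r)\leqslant 20r^2$ for $r\geqslant1$. The {\em level} of $v$ is the least $i\in\{0,\dots,60\}$ with
\[
\mu(v,r_{i+1})\leqslant q^7\mu(v,r_i).
\]
It exists, because otherwise $\mu(v,r_{61})>q^{427}>20r_{61}^2$.

Let $N_i$ be a maximal set of level-$i$ points with pairwise distances greater than $2r_i$. For every two points of $N_i$ at distance at most $q^2r_i$, fix a shortest path between them and call it a {\em track} of level $i$.

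A ball of radius $3q^2r_i$ contains at most $q^7$ points of $N_i$. Indeed, let $y$ minimize $\mu(y,r_i)$ among these points. Their balls of radius $r_i$ are disjoint and lie within distance $r_{i+1}$ of $y$, so their number is at most $\mu(y,r_{i+1})/\mu(y,r_i)$. It follows that a ball of radius $2q^2r_i$ meets at most $M=61q^{14}$ tracks of level $i$ or higher.

Order the tracks by nonincreasing level. A vertex of a track $T$ is {\em free} on $T$ if its distance to every earlier track exceeds $22$. The lanes of $T$ are its maximal subpaths, with at least one edge, that start and end at free vertices and in which successive free vertices are at most $11$ apart. Statement 1 follows.

\begin{claim*}
The ends of a track $Q$ with $\ell$ edges are joined by a walk with at most $\ell+r_0$ edges, of which at most $r_0$ are not lane edges.
\end{claim*}

To prove the claim, we maintain a walk $W$ between the ends of $Q$. It consists of lane edges, marked edges, and {\em parts}, which are subpaths of distinct tracks. Initially $W$ is the single part $Q$.

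In each round we take the part on the latest track $T$ and scan it from its start. When we meet a vertex $x$ that is not free on $T$, we choose an earlier track $T'$ within distance $22$ of $x$. Let $y$ be the last vertex of the part within distance $22$ of $T'$. We replace $T[x,y]$ by a path of at most $22$ edges to $T'$, a new part on $T'$, and a path of at most $22$ edges to $y$. We mark these two short paths and the at most two edges of the old part next to $T[x,y]$. The scan continues after $y$. One replacement adds at most $88$ to the length and marks at most $46$ edges.

After the scan, every remaining unmarked edge of the old part joins two free vertices, and so is a lane edge. While two parts lie on the same track, we replace them and everything between them by one part on that track. Tracks are shortest paths, so this does not lengthen $W$. This ends the round.

The track $T$ never returns, and each $T'$ is chosen at most once in its round. So each pair of tracks causes at most one replacement. Let $i$ be the level of $Q$. During the first $M^2+1$ replacements the length of $W$ stays below $2q^2r_i$. All tracks used in them therefore meet one ball of that radius, and there are at most $M$ of these. Hence there are at most $M^2$ replacements in total. The claim follows from $88M^2\leqslant r_0$.

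For statement 2, follow a shortest path $\Pi$ with $d$ edges. Let $x$ be the current vertex and $i$ its level. If $\Pi$ has a later vertex $y$ of level $i$ with $qr_i\leqslant h(x,y)\leqslant q^2r_i/2$, then we {\em jump} to $y$. Otherwise we {\em step} to the next vertex of $\Pi$.

For a jump, take points of $N_i$ within distance $2r_i$ of $x$ and of $y$. They are the ends of a track. The claim gives a walk from $x$ to $y$ with at most $h(x,y)+9r_i$ edges, of which at most $5r_i$ are not lane edges. Here $r_i\leqslant h(x,y)/q$.

To count the steps from vertices of level $i$, cut $\Pi$ into blocks of $q^2r_i/2$ consecutive vertices. Two such steps in one block are less than $qr_i$ apart. So there are at most $2d/q+qr_i$ of them. Altogether the walk has at most $(1+9/q)d$ edges, and at most $131d/q+61q^{211}$ of them are not lane edges.
\end{proof}

\section{Plane Hop Spanner Algorithm}
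The algorithm starts with the lanes of Theorem~\ref{lane-thr} for $\eps=10^{-5}$. It selects a sparse set $S\subseteq P$ (Section~\ref{S-section}) and lets $V$ consist of $S$ and the lane vertices. It then turns the lanes into a plane forest $F$ on a subset of $V$ (Section~\ref{F-section}). Let $H'$ be the constrained Delaunay triangulation of $(V,F)$ without its edges of length greater than $1$. The output $H$ is obtained by joining every point of $P\setminus V$ to a closest vertex of $H'$ that it sees.

\begin{theorem}\label{main-thr}
There is an absolute constant $\beta$ such that, for every point set $P$ in general position, the graph $G=\UDG{P}$ has a plane spanning subgraph $H$ with
\[
h_H(u,v)\leqslant\min\bigl\{340\,h_G(u,v),\;3.98\,h_G(u,v)+\beta\bigr\}\qquad\text{for all }u,v\in P.
\]
The graph $H$ can be found in polynomial time.
\end{theorem}

\subsection{Computation of $S$}\label{S-section}
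We call the vertices and edges of the grid {\em corners} and {\em sides}. Two cells are {\em neighbors} if they share a side. The {\em flower} of a cell consists of the cell and its six neighbors. For a corner $w$ of a cell $X$, the {\em kite} of $(X,w)$ is the convex hull of $w$, the center of $X$, and the midpoints of the two sides of $X$ at $w$. The six kites cover $X$, and each has diameter $1/2$.

Two distinct cells are {\em linked} if $G$ has an edge between them. Linked cells are in one of three positions:
\begin{itemize}
\item {\em Type 1:} they are neighbors.
\item {\em Type 2:} they lie at the two ends of a side, at distance $1/2$, and have two common neighbors.
\item {\em Type 3:} they are opposite neighbors of a {\em middle cell}, at distance $\sqrt3/2$.
\end{itemize}
The set $S$ consists of the points chosen in the following steps.
\begin{enumerate}
\item For every side $ww'$, let $X\ni w$ and $Y\ni w'$ be the type-2 pair at its ends. If they are linked, choose the endpoints of a shortest edge between them as the {\em corner points} of $(X,w)$ and $(Y,w')$. Otherwise choose as the corner point of $(X,w)$ any point of $P$ in its kite, if there is one, and do the same for $(Y,w')$.
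\item For every linked type-3 pair whose middle cell is not linked to both of its members, choose the endpoints of one edge between the pair.
\item For every linked type-1 pair such that no edge between the pair has both endpoints chosen in steps 1 and 2, choose the endpoints of one edge between the pair.
\end{enumerate}

\begin{lemma}\label{S-lemma}
The set $S$ has the following properties.
\begin{enumerate}
\item[\textup{(P1)}] The corner point of $(X,w)$ is within distance $0.6$ of $w$. Every point of $P$ is within distance $1/\sqrt2$ of a corner point in its own cell.
\item[\textup{(P2)}] If two cells are linked, then $G[S]$ has an edge between them, or they are of type 3 and $G[S]$ has an edge from each of them to the middle cell.
\item[\textup{(P3)}] Let $\mathcal A$ be a set of at most five cells that is connected under the neighbor relation. The union of their flowers contains at most $217$ points of $S$.
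\item[\textup{(P4)}] Every cell contains at most $12$ points of $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Property (P2) is immediate from the construction.

For (P1), we show that the corner point $a$ of $(X,w)$ is within $0.6$ of $w$ and within $1/\sqrt2$ of every point of the kite. This is clear if $a$ was chosen from the kite. Otherwise put $w=(0,0)$, $w'=(0,-1/2)$, and $a=(x,y)$. Then $|x|\leqslant\sqrt3/4$ and $y\geqslant0$. The point of $Y$ nearest to any point of $X$ is $w'$, so $|aw'|\leqslant1$. Therefore
\[
x^2+y^2\leqslant\min\{3/4-y,\;3/16+y^2\}.
\]
Use the first bound for $y\geqslant0.4$ and the second for $y<0.4$. This gives $x^2+y^2\leqslant0.35$ and $x^2+y^2-y/4\leqslant1/4$. So the squared distance from $a$ to the kite vertices $(\pm\sqrt3/8,1/8)$ is at most $1/4+3/16+1/16=1/2$. The other two kite vertices are within $0.6$ of $a$.

Next consider an edge $ab$ chosen in step 2, with $a\in X$, $b\in Y$, and middle cell $Z$. Center $Z$ at the origin, with $X$ below it and $Y$ above it. Each endpoint lies less than $0.134$ beyond the corresponding horizontal side of $Z$, so its abscissa is less than $0.33$ in absolute value. This has two consequences.
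\begin{enumerate}
\item[(i)] The point $b$ is within $1/2$ of the midpoint of the side between $Y$ and $Z$.
\item[(ii)] Every point of $Z$ is within $0.83<\sqrt3/2$ of $ab$, and hence within $1$ of $a$ or $b$ by $(*)$.
\end{enumerate}
Give each cell $X$ one {\em slot} $(X,Z)$ for each neighbor $Z$. A point of $X$ chosen in step 3 for the pair $X,Z$ goes to this slot. So does a point of $X$ chosen in step 2 with middle cell $Z$. A slot never receives both. Indeed, suppose that $ab$ is as above and $Z$ is linked to $X$. Then $Z$ is not linked to $Y$. By (ii) the corner points of $Z$ are adjacent to $a$, so step 3 chooses nothing for $X,Z$. A cell has six corners and six slots, and (P4) follows.

For (P3), let $\mathcal R$ be the set of cells in the flowers. Whenever $X,Z\in\mathcal R$ are linked neighbors and $(X,Z)$ holds an endpoint $a$ from step 2, move $a$ to the slot $(Z,Y)$, where $Y$ is opposite to $X$. That slot is empty. It has no point from step 3, because $Z$ and $Y$ are not linked. It has none from step 2, because by (i) such a point would be adjacent to $b$. After these moves, if two neighbors in $\mathcal R$ have adjacent corner points, then both slots of their common side are empty.

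Within the cells of $\mathcal R$, charge each corner point to its corner, and charge each point in a slot in equal halves to the ends of the slot's side. A corner that belongs to $k$ cells of $\mathcal R$ receives at most $2k$. These bounds add up to $12|\mathcal R|$.

Let $ww'$ be a side of a cell of $\mathcal A$. Both ends have $k=3$, and we claim that one of them receives at most $5$. This is clear if a corner point is missing at $w$ or $w'$. Otherwise consider the two corner points that step 1 chose for $ww'$. They are not both farther than $1/2$ from their corners, since they would then be the endpoints of an edge whose projection to the line $ww'$ is longer than $1/4+1/2+1/4$. So at one end, say $w$, the three corner points are within $0.5$, $0.6$, and $0.6$ of $w$. If no two of them were adjacent, the angles between them at $w$ would exceed $130^\circ$, $130^\circ$, and $112^\circ$, which is impossible. Hence some side at $w$ has two empty slots, and the claim follows.

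Thus $\mathcal R$ contains at most $12|\mathcal R|-\nu$ points of $S$, where $\nu$ is the largest number of pairwise disjoint sides of cells of $\mathcal A$. Add the cells of $\mathcal A$ one at a time, each next to an earlier one. The first contributes $84-3=81$ to this bound. Each further cell adds at most three cells to $\mathcal R$. If it adds three, then four consecutive corners of it belong to no earlier cell of $\mathcal A$, so $\nu$ grows by at least two. In all cases it contributes at most $34$. The total is at most $81+4\cdot34=217$.
\end{proof}

\subsection{Computation of $F$}\label{F-section}
A lane edge can block the only edge of some other point, so the lanes cannot be used as constraints unchanged. Call an edge of $G[V]$ {\em clear} if its lens contains no other point of $V$. Start with $F$ equal to the union of the lanes, and repeat the following operation as long as possible.
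\begin{quote}
Take a clear edge $xy$ that crosses an edge $cd$ of $F$, such that $x$ is at distance greater than $1$ from every vertex of $F$. Replace $cd$ by $cy$ and $yd$, and add $xy$ to $F$.
\end{quote}
We call $xy$ a {\em spur}, with {\em tip} $x$ and {\em foot} $y$. The other edges of $F$ are {\em pieces}. Each operation adds two new vertices, so the process stops.

\begin{lemma}\label{F-lemma}
The final graph $F$ has the following properties.
\begin{enumerate}
\item[\textup{(F1)}] It is a plane subgraph of $G$. Each lane edge is replaced by a path of pieces inside its lens, and the inner vertices of this path are feet.
\item[\textup{(F2)}] Any $n$ consecutive edges of a lane receive at most $2.976n+7.8$ feet.
\item[\textup{(F3)}] Suppose that an edge of $G[V]$ crosses $F$, and that it is clear or has length at most $\sqrt3/2$. Then each of its endpoints is a vertex of $F$ or sees a vertex of $F$ within distance $1$.
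\end{enumerate}
\end{lemma}
\begin{proof}
We show that (F1) holds throughout, together with the following invariant.
\begin{itemize}
\item[(I)] The lenses of two pieces meet at most in a common endpoint, and the lens of an edge of $F$ contains no other vertex of $F$.
\end{itemize}
Consider the initial graph. Two consecutive lane edges form an angle greater than $60^\circ$, so their lenses share only one point. Two vertex-disjoint lane edges can be labeled $cd$ and $c'd'$ so that $|cc'|$, $|cd'|$, and $|c'd|$ all exceed $1$. By Lemma~\ref{lens-lemma}, the bisector of $cc'$ separates their lenses. This gives (I) and (F1).

Now consider an operation. By Lemma~\ref{lens-lemma}, the point $y$ lies in the lens of every edge of $F$ that $xy$ crosses. Spurs are clear, so by (I) the only crossed edge is $cd$, and it is a piece. The lenses of $cy$ and $yd$ lie in $L(c,d)$. They meet only in $y$, because $\angle cyd\geqslant150^\circ$. The tip $x$ is in no lens of $F$, and the new spur is clear. So (I) is preserved, and pieces do not cross each other.

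Suppose that an old spur crosses $cy$ or $yd$. It does not cross $cd$, and by (I) it has no endpoint in the triangle $cyd$ other than possibly $c$ or $d$. Within this triangle it therefore separates $y$ from the point $xy\cap cd$. Then it crosses $xy$, a contradiction. This proves (F1).

Tips are at distance greater than $1$ from each other and from all lane vertices. A tip is within $1.134$ of the lane edge that received its foot. By $(*)$ it is within $1.24$ of an endpoint of that edge. So (F2) follows from Lemma~\ref{packing-lemma}.

For (F3), let $x$ be an endpoint that is not a vertex of $F$. If the edge has length at most $\sqrt3/2$, apply Lemma~\ref{see-lemma}. If it is clear, then some vertex $f$ of $F$ has $|xf|\leqslant1$, because the process has stopped. If $x$ does not see $f$, let $cd$ be the first edge crossed by $xf$. By (I) we have $f\notin L(c,d)$, so Lemma~\ref{lens-lemma} shows that $x$ is within $1$ of $c$ or $d$. Now apply Lemma~\ref{see-lemma}.
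\end{proof}

\subsection{Correctness Proof}
All steps take polynomial time. By (F1) the graph $H'$ is well defined and contains $F$. Theorem~\ref{attach-thr} shows that $H$ is plane. For $u\in P\setminus V$ let $s(u)$ be the vertex to which $u$ is attached, and for $u\in V$ let $s(u)=u$. Property (P1) and Lemma~\ref{see-lemma} give
\begin{equation}\label{attach-eq}
|u\,s(u)|\leqslant\sqrt{1/2+1/4}=\sqrt3/2 .
\end{equation}
Thus $H$ is a plane spanning subgraph of $G$.

\subsection{Hop Stretch Factor}
As in \cite{Biniaz}, we route each edge of $G$ inside a few disks and count the points of $S$ in the cells that these disks meet. Here a disk {\em meets} a cell if it contains an interior point of the cell.

\subsubsection{Disk-Cell Intersections}
\begin{lemma}\label{cell-lemma}
Let $D$ be a disk of radius at most $1/2$.
\begin{enumerate}
\item If the center of $D$ lies in a closed cell $Z$, then $D$ meets only cells in the flower of $Z$.
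\item If $D=D(a,b)$ for points $a,b\in P$ in neighboring cells, then $D$ meets only cells in the flowers of these two cells.
\item If $D=D(a,b)$ for points $a,b\in P$ in a type-2 pair, and $|ab|\leqslant\sqrt3/2$, then $D$ meets only this pair and its two common neighbors.
\item If $D$ lies within distance $1.77$ of the center of a cell $C$, then $D$ meets at most three cells outside the flower of $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\em Statement 1.} All other cells are at distance at least $1/2$ from $Z$. In particular, the midpoint of an edge between a pair of type 2 or 3 lies in a common neighbor of the pair.

{\em Statement 2.} Let $m$ be the midpoint of the two cell centers. The center of $D$ is within $1/2$ of $m$, so $D$ is within $1$ of $m$. Every cell outside the two flowers has its center at distance at least $\sqrt{39}/4>3/2$ from $m$.

{\em Statement 3.} Let $Z$ be a common neighbor that contains the center of $D$, and let $g$ be the vector from the center of $Z$ to that of $D$. The radius of $D$ is at most the inradius of $Z$. So $D$ meets a neighbor of $Z$ only if $g$ has a positive component toward that neighbor. The directions toward the cells of $a$ and $b$ differ by $120^\circ$. Hence $g$ is within $30^\circ$ of the direction toward the other common neighbor, and this excludes the remaining three neighbors of $Z$.

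{\em Statement 4.} Beyond the first two rings of cells around $C$, all cell centers are at distance at least $\sqrt{21}/2>1.77+0.5$ from the center of $C$. So $D$ stays within $C$ and these two rings. A flower centered there has at most three cells in the second ring, and statement 1 applies.
\end{proof}

\subsubsection{Analysis for Adjacent Points}
Let $uv$ be an edge of $G$, with $u$ in the cell $X$ and $v$ in the cell $Y$. We show that $h_H(u,v)\leqslant340$.

\medskip\noindent{\bf A walk in $G[V]$.}
We choose some edges of $G[S]$, called {\em bridges}, and a connected set of at most five cells, called {\em anchors}. The cells $X$ and $Y$ are anchors. If $X\neq Y$, we take the one or two bridges given by (P2). If the pair $X,Y$ is of type 3, its middle cell is an anchor. If it is of type 2, a common neighbor that contains the midpoint of the bridge is an anchor.

Let $X'$ be the cell of $s(u)$. If $X'\neq X$, then by \eqref{attach-eq} these two cells are of type 1 or 2.
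\begin{itemize}
\item For type 1, we take a bridge between them, and $X'$ is an anchor.
\item For type 2, we call this end {\em oblique}. The bridge is the edge chosen in step 1, so its length is at most $\sqrt3/2$. One of the two common neighbors is an anchor; we decide later which one.
\end{itemize}
We treat the end at $v$ in the same way. Joining $s(u)$, the bridges, and $s(v)$ by edges inside cells gives a walk from $s(u)$ to $s(v)$ in $G[V]$.

At an oblique end, call $s(u)$ and the endpoint of the bridge in $X'$ the two {\em outer points}. Let $ww'$ be the side with $w\in X$ and $w'\in X'$. Both outer points are within $\sqrt3/2$ of $w$. Hence they lie in the $120^\circ$ sector of $X'$ with apex $w'$ and radius $1/2$, and they are within $\sqrt3/2$ of each other. Moreover, each outer point is within
\begin{equation}\label{outer-eq}
\sqrt{(\sqrt3/4)^2+(\sqrt3/2-1/4)^2}<0.77
\end{equation}
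of the center of the common neighbor on its side of the line $ww'$.

We assign to every edge of the walk a {\em route disk} that contains it. A bridge gets its diametral disk. The edge between two outer points gets the disk of radius $1/2$ about $w'$. Every other edge gets the circumscribed disk of its cell. By statements 1--3 of Lemma~\ref{cell-lemma}, route disks meet only cells in the flowers of the anchors, whichever choice is made at oblique ends.

While the walk has an edge that is longer than $\sqrt3/2$ and not clear, we subdivide it at another point of $V$ in its lens. The two new edges are shorter, so this process stops. They lie in the lens of the original edge and inherit its route disk. Let $\Omega$ be the resulting walk. The two short edges at an oblique end are not subdivided.

Every vertex of $\Omega$ other than an outer point is within $0.77$ of the center of an anchor. This needs proof only for a vertex in the lens of a subdivided bridge. Each half of such a bridge lies in the convex hull of two neighboring anchors. So the vertex is within $0.5+0.134$ of the segment between their centers, and $(*)$ gives the bound $\sqrt{0.634^2+3/16}<0.77$.

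\medskip\noindent{\bf A walk in $H'$.}
If $\Omega$ does not cross $F$, then Lemma~\ref{cdt-lemma} replaces each of its edges by a path inside its route disk. These paths belong to $H'$, because the disks have diameter at most $1$.

Otherwise let $z$ be the start of the first edge of $\Omega$ that crosses $F$, and let $z'$ be the end of the last one. We replace the portions of $\Omega$ before $z$ and after $z'$ as above. By (F3), either $z$ is a vertex of $F$ or it sees one within distance $1$. In the second case we take a closest such vertex. Lemma~\ref{cdt-lemma} joins $z$ to it inside their diametral disk, which we call an {\em access disk}. We do the same for $z'$.

We now choose the anchors at oblique ends so that each access disk lies within $1.77$ of the center of an anchor. This is automatic for an access disk whose point $z$ or $z'$ is not an outer point. If only one of $z,z'$ is an outer point of a given end, we use \eqref{outer-eq}. If both are, then the edge $zz'$ crosses $F$, and one of them is within $1/2$ of a crossing. By Lemma~\ref{see-lemma} its access disk has diameter at most $1/\sqrt2$. This disk lies within $1/2+1/2+1/\sqrt2<1.77$ of the centers of both common neighbors. We choose the anchor by applying \eqref{outer-eq} to the other point.

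By (P3), (P4), and statement 4 of Lemma~\ref{cell-lemma}, the route and access disks together contain at most
\[
217+2\cdot3\cdot12=289
\]
points of $S$.

\medskip\noindent{\bf Counting the hops.}
If the paths built above contain no vertex of $F$, then they connect $s(u)$ to $s(v)$ using only points of $S$, and we are done. Otherwise let $f$ be the first vertex of $F$ reached from $s(u)$, and let $f'$ be the first one reached from $s(v)$.

A point of $P$ in a route disk is within two hops of $u$ or of $v$. The only exception is the circumscribed disk of the middle cell when two bridges join $X$ to $Y$, and its points are within three hops of both $u$ and $v$. So any two points in route disks are within five hops of each other, and $h(f,f')\leqslant7$.

A foot is adjacent to both endpoints of its lane edge, and a tip is within two hops of both. Lanes are more than $11$ hops apart, so $f$ and $f'$ lie in the component of $F$ that comes from one lane. Let $j\in\{0,1,2\}$ count how many of $f,f'$ are not lane vertices. The path from $f$ to $f'$ in $F$ runs along at most $7+2j\leqslant11$ consecutive lane edges. By (F2) it contains at most $40$ feet. It contains at most $10$ lane vertices, because for $j=2$ it misses the outer endpoints of the first and last of these edges. Its only possible tips are $f$ and $f'$, which are then among the $289$ points.

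So $H'$ has a path from $s(u)$ to $s(v)$ with at most $289+40+10=339$ vertices. Adding the edges $u\,s(u)$ and $v\,s(v)$ gives $h_H(u,v)\leqslant338+2=340$.

\subsubsection{Analysis for Distant Points}
Let $h(u,v)=d<\infty$, and take the walk given by Theorem~\ref{lane-thr}. By removing cycles we may assume that it is a path. It has at most $\eps d+\beta_\eps$ edges outside the lanes, and each of them costs at most $340$ hops in $H$. The other edges form at most $\eps d+\beta_\eps+1$ subpaths of lanes. By (F2), such a subpath with $n$ edges costs at most $3.976n+8$ hops. Therefore
\[
h_H(u,v)\leqslant3.976(1+\eps)d+348(\eps d+\beta_\eps)+8 .
\]
For $\eps=10^{-5}$ the coefficient of $d$ is less than $3.98$. This completes the proof of Theorem~\ref{main-thr}.

With edge weights, the cost of the feet disappears.

\begin{corollary}\label{emulator-cor}
For every $\eps>0$, the unit disk graph $G$ of a point set in general position has a weighted planar emulator whose distances lie between $h_G(u,v)$ and $(1+\eps)h_G(u,v)+O_\eps(1)$.
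\end{corollary}
\begin{proof}
Build $H$ from the lanes for a parameter $\eps'\in(0,1)$. Share weight $1$ equally among the pieces of each lane edge, and give every other edge weight $3$. A path of pieces of weight $\omega$ joins points at most $\omega+2$ hops apart. The same then holds for every path in $H$. Replace each point of $P$ by a new leaf attached to it with weight $1$. Now no distance is smaller than in $G$. By Theorem~\ref{lane-thr} and the bound of $340$ hops, a distance $d$ becomes at most $(1+\eps')d+1020(\eps'd+\beta_{\eps'})+2$. Choose $\eps'\leqslant\eps/1021$.
\end{proof}

\section{A Lower Bound}
\begin{theorem}\label{lower-thr}
There is a constant $c>3$ with the following property. For arbitrarily large $d$ there is a point set in general position, with a connected unit disk graph $G$ and two points $u,v$, such that $h_G(u,v)=d$ and $h_H(u,v)\geqslant cd$ for every connected plane spanning subgraph $H$. In particular, for no constant $\beta$ does every unit disk graph have a plane $(3,\beta)$-hop spanner.
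\end{theorem}
\begin{proof}
We place {\em rail points} along an almost horizontal curve. Some of them get a {\em pendant}, which is a point adjacent to nothing else. The pendant edges force three hops for most edges of a shortest path, and four hops for a fixed fraction of them.

\medskip\noindent{\bf Construction.}
Fix a large integer $m$, put $\delta=1/m$, and let $\eta>0$ be much smaller than $\delta$. We describe the right half of a {\em block}; the left half is its mirror image in the vertical axis. Put
\[
e_1=(\cos10^\circ,-\sin10^\circ),\qquad e_2=(\sin10^\circ,\cos10^\circ).
\]
The {\em apex} $a=(0,0)$ is a rail point with pendant $(0,-1)$. The point $p_0=0.35e_1$ is a rail point with pendant $p_0+e_2$. For $0\leqslant i\leqslant m$ define
\[
p_{i+1}=p_i+(1+\delta)(e_1\cos\theta_i+e_2\sin\theta_i),
\]
where $\theta_i=1^\circ$ for even $i$ and $\theta_i=2^\circ$ for odd $i$. Place a rail point $x_i$ on $p_ip_{i+1}$ at distance $\xi_i$ from $p_i$, where $\xi_0,\dots,\xi_m$ is the arithmetic progression from $0.15$ to $(1+\delta)/2$. The points $p_1,\dots,p_{m+1}$ are only auxiliary. For $1\leqslant i\leqslant m$ we use the twin rail points $p_i^\pm=p_i\pm\eta e_1$, with pendants $p_i^\pm\pm e_2$.

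We chain $k$ blocks, obtaining each from the previous one by a half-turn about its rightmost rail point. Since $x_m$ is the midpoint of $p_mp_{m+1}$, the spacing $1+\delta$ and the directions $\pm e_1,\pm e_2$ persist along the whole {\em run} between two consecutive apexes.

\medskip\noindent{\bf Edges between rail points.}
A {\em gate} is a set $\{x_{i-1},p_i^-,p_i^+,x_i\}$, or the set formed by $a,p_0,x_0$ and the mirror images of $p_0,x_0$, or a copy of one of these. The rail turns by $1^\circ$ at $p_i$ for $i\geqslant1$, so the law of cosines gives
\[
|x_{i-1}x_i|^2\leqslant(1+2\delta)^2-0.15(1-\cos1^\circ)<1
\]
for large $m$. The gate at the apex lies within $1/2$ of $a$. Thus every gate is a clique.

Consider two rail points that share no gate. If they belong to consecutive points $p_i$, their distance is at least $1+\delta-2\eta>1$. Otherwise their abscissas differ by at least $1.15\cos10^\circ-2\eta>1$. So the rail points induce a chain of cliques, with $2m+1$ gates in each block.

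\medskip\noindent{\bf Pendants have degree one.}
Let $p$ be a rail point with a pendant. Take another rail point at distance $r$ from $p$, in a direction within an angle $\theta$ of the line perpendicular to the pendant edge. Its squared distance to the pendant is at least $1+r^2-2r\sin\theta$, which exceeds $1$ if $r>2\sin\theta$. This inequality holds in every case:
\begin{itemize}
\item If $p$ is an apex, then $r\geqslant0.35>2\sin10^\circ$ and $\theta=10^\circ$.
\item For the twin of $p$ we have $\theta=0$.
\item For any other point of the run of $p$, including its apexes, $r\geqslant0.15-\eta$ and $\theta=3^\circ$.
\item For a point of another run, $r\geqslant0.7\cos10^\circ>2\sin20^\circ$ and $\theta=20^\circ$.
\end{itemize}
Next we compare pendants. Two pendants on the same side of a run are at least $1+\delta-2\eta$ apart, and two on opposite sides are more than $1.9$ apart. It remains to look across an apex, say $a$. The pendants of $p_0$ and of its mirror image have abscissas $\pm(0.35\cos10^\circ+\sin10^\circ)$, so they are more than $1.03$ apart. They are more than $1.9$ away from $(0,-1)$. Every other pendant lies on the same side of the vertical axis as its rail point, at distance more than $1.15$ from the axis. So no two pendants are adjacent.

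\medskip\noindent{\bf Forced detours.}
A connected spanning subgraph $H$ contains all pendant edges. We check that every edge that skips a rail point crosses one of them. In the frame $(e_1,e_2)$, the edges $x_{i-1}p_i^+$, $p_i^-x_i$, and $x_{i-1}x_i$ have positive slope. So each passes below $p_i^-$ or above $p_i^+$, and crosses the pendant edge there. Likewise $ax_0$ crosses the pendant edge of $p_0$. An edge between the two halves of a block passes below $a$ and crosses its pendant edge.

Hence, if $H$ is plane, a path between the two ends $u,v$ of the rail visits every rail point. It needs four hops in the gate at an apex and three in every other gate. Therefore
\[
h_G(u,v)=k(2m+1)\qquad\text{and}\qquad h_H(u,v)\geqslant k(6m+4),
\]
and we take $c=3+1/(2m+1)$. Finally, shorten the pendant edges slightly. All the conditions used above are then strict, so they survive a small perturbation into general position.
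\end{proof}

\noindent{\bf Further Improvement.}
Theorems~\ref{main-thr} and~\ref{lower-thr} determine the best integer value of $\alpha$, but not the best real value. We know only that the infimum is greater than $3$ and at most $3.98$. Our additive constant is enormous, and we have not tried to reduce it. The optimal hop stretch factor, which is the case $\beta=0$, also remains open.

\begin{thebibliography}{9}
\bibitem{Biniaz} A.~Biniaz. Plane hop spanners for unit disk graphs: Simpler and better. {\em Computational Geometry}, 89, 2020. arXiv:1902.10051.
\bibitem{BDR} P.~Bose, J.-L.~De Carufel, and A.~van Renssen. Constrained generalized Delaunay graphs are plane spanners. {\em Computational Geometry}, 74:50--65, 2018.
\bibitem{CCV} N.~Catusse, V.~Chepoi, and Y.~Vax\`es. Planar hop spanners for unit disk graphs. In {\em Proceedings of ALGOSENSORS}, pages 16--30, 2010.
\bibitem{CCTZ} H.-C.~Chang, J.~Conroy, Z.~Tan, and D.~W.~Zheng. Cutting planarians: Planar emulators for string graphs. In {\em Proceedings of STOC}, 2026. arXiv:2510.21700.
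\bibitem{DGT} A.~Dumitrescu, A.~Ghosh, and C.~D.~T\'oth. Sparse hop spanners for unit disk graphs. {\em Computational Geometry}, 100, 2022. arXiv:2002.07840.
\bibitem{EP} M.~Elkin and D.~Peleg. $(1+\eps,\beta)$-spanner constructions for general graphs. {\em SIAM Journal on Computing}, 33(3):608--631, 2004.
\bibitem{LL} D.~T.~Lee and A.~K.~Lin. Generalized Delaunay triangulation for planar graphs. {\em Discrete \& Computational Geometry}, 1:201--217, 1986.
\bibitem{TZ} M.~Thorup and U.~Zwick. Spanners and emulators with sublinear distance errors. In {\em Proceedings of SODA}, pages 802--809, 2006.
\end{thebibliography}
\end{document}
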